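\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{defi}{Definition}
\newenvironment{pf}{\noindent\textbf{Proof.} }{\hfill$\Box$\medskip}
\newcommand{\Riem}{\mathrm{Riem}}

\begin{document}

\begin{center}
{\LARGE\scshape Real-Analytic Rotating Black Holes\\ in a Universe with Dark Energy\par}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The usual regular rotating black holes have a bounded Kretschmann scalar but keep a defect at the ring. We determine this defect to all orders for Torres's metrics with mass function $\mathcal M(r)$ and running cosmological term $\Lambda(r)$. The invariants built from the Riemann tensor and its first $2N$ covariant derivatives are bounded if and only if $\mathcal M=O(r^{4N+3})$ and $\Lambda-\Lambda(0)=O(r^{4N+4})$. Hence no black hole of that family with analytic profiles is smooth. We then remove the defect. An equatorially symmetric Carter metric is smooth at the ring exactly when its radial and angular functions are $F(r^2)$ and $F(-a^2\cos^2\theta)$ for a single smooth $F$. This gives an explicit map from static regular models to real-analytic rotating ones, with a Killing--Yano tensor and de Sitter curvature invariants at the ring. For nondegenerate horizons, their maximal extensions are geodesically complete and globally stably causal. The new rotating Bardeen--de Sitter black hole satisfies the weak energy condition everywhere, and the counterpart of a model by Dymnikova satisfies the dominant one. Other analytic members approximate any subextremal Kerr--de Sitter black hole outside an arbitrarily small radius. The cost is an anisotropic $r^{-2}$ density tail, which we show is unavoidable in this class.
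\end{abstract}

\section{Introduction}

Collapsing bodies carry angular momentum, and the expansion of the Universe is accelerating. The natural classical model of an isolated black hole is therefore the Kerr--de Sitter solution. Its curvature diverges on a ring, where General Relativity is expected to fail. Lacking a quantum theory of that region, one looks for effective metrics with a regular core. Many static examples are known \cite{Bardeen,Dym,NSS,Hayward}, and some of them are real-analytic and obey the weak energy condition (WEC).

Torres \cite{T1} recently constructed rotating models in which both the mass function $\mathcal M$ and the cosmological term $\Lambda$ depend on the radius. He showed that bounded curvature invariants require $\mathcal M=O(r^3)$ and $\Lambda-\Lambda(0)=O(r^4)$, and he checked the converse on four invariants. He also gave conditions for the stable causality of each Boyer--Lindquist block, and proved that the models of minimal order with $\mathcal M\geq0$ violate the WEC. The limits of the invariants at the ring depend on the direction of approach, and Carter's separation of the geodesic equations is lost when $\Lambda$ runs \cite{T2}.

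\subsection{The ring in earlier regular models}

Most of these features are already present for $\Lambda=0$. The Newman--Janis counterparts of static models with a de Sitter core have bounded algebraic invariants \cite{BM,TF} and violate the WEC \cite{BM,TF,NS,Maeda,WB}. Zhou and Modesto \cite{ZM} observed that $\Box\mathcal R$ diverges at their ring. This happens even when the seed is even in $r$, which is the parity condition for regularity to all orders in the static case \cite{GNM,AS}.

Each of the known remedies gives something up. A mass function that vanishes to infinite order yields a smooth metric \cite{Ghosh,SR}, but it is not analytic and the curvature vanishes at the ring. A rotation parameter $a(r)$ that vanishes at $r=0$ shrinks the ring to a point \cite{ZM}, but the metric no longer has Carter's separable form. A conformal factor \cite{BMR} or a throat \cite{MFL} replaces the core by a new asymptotic region.

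Our remedy is to change the angular function of the metric together with the radial one. The underlying idea is familiar in Riemannian geometry: on Liouville surfaces \cite{Kiyohara} and orthotoric K\"ahler manifolds \cite{ACGT}, smoothness ties the separated metric functions to each other where two separation coordinates meet. The ring is such a locus. To our knowledge, the idea has not been used for regular black holes.

\subsection{Goal and structure of the article}

Our first goal is to replace the regularity condition of \cite{T1} by a necessary and sufficient one at every order. The second is to construct rotating black holes that are as regular as their static seeds and keep the hidden symmetry of the Kerr metric.

Sec.~\ref{metrics} introduces the metrics. In Sec.~\ref{reg} we classify the regular ones (Theorems \ref{order} and \ref{match}). Sec.~\ref{map} gives the map from static to rotating models. In Secs.~\ref{complete} and \ref{chrono} we prove geodesic completeness and stable causality of the maximal extension. In Sec.~\ref{energy} we show that rotation can preserve the weak and dominant energy conditions. Sec.~\ref{models} presents explicit models and compares them with Kerr--de Sitter. Sec.~\ref{concl} summarizes the results and their limitations.

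\section{Metrics for a rotating black hole in dark energy}\label{metrics}

For $a>0$, $r\geq 0$ and $\Sigma=r^2+a^2\cos^2\theta$, consider
\begin{equation}\label{BL}
ds^2=\Sigma\Big(\frac{dr^2}{\Delta_r}+\frac{d\theta^2}{\Delta_\theta}\Big)
+\frac{\Delta_\theta\sin^2\theta}{\Xi^2\Sigma}\big(a\,dt-(r^2+a^2)d\varphi\big)^2
-\frac{\Delta_r}{\Xi^2\Sigma}\big(dt-a\sin^2\theta\,d\varphi\big)^2 .
\end{equation}
The \emph{disk} is $r=0$ and the \emph{ring} is $\Sigma=0$. Put
\[
y=a\cos\theta,\quad \tau=t-a\varphi,\quad \psi=\varphi/a,\quad X=\Delta_r,\quad Y=(a^2-y^2)\Delta_\theta .
\]
Where $X,Y>0$, an orthonormal coframe is
\begin{equation}\label{frame}
e^0=\sqrt{\frac X\Sigma}\,\frac{d\tau+y^2d\psi}{\Xi},\quad
e^1=\sqrt{\frac\Sigma X}\,dr,\quad
e^2=\sqrt{\frac\Sigma Y}\,dy,\quad
e^3=\sqrt{\frac Y\Sigma}\,\frac{d\tau-r^2d\psi}{\Xi}.
\end{equation}
Torres's family is
\begin{equation}\label{torres}
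\Delta_r=(r^2+a^2)\Big(1-\frac{\Lambda(r)r^2}{3}\Big)-2r\mathcal M(r),\quad
\Delta_\theta=1+\frac{\Lambda(r)y^2}{3},\quad \Xi=1+\frac{\Lambda(r)a^2}{3}.
\end{equation}

We call (\ref{BL}) a \emph{Carter metric} \cite{Carter} if $X=X(r)$, $Y=Y(y)$ and $\Xi$ is constant. We use the following known facts about these metrics \cite{HHOY,FKK}. The dual of the two-form
\begin{equation}\label{KY}
\omega=r\,e^0\wedge e^1+y\,e^2\wedge e^3
\end{equation}
is a Killing--Yano tensor, whose square gives Carter's constant. The Einstein tensor has mixed frame components $8\pi\,\mathrm{diag}(-\rho,-\rho,p_\perp,p_\perp)$, where
\begin{equation}\label{curv}
8\pi\rho=\frac{Z}{\Sigma^2}-\frac{Y''}{2\Sigma},\qquad
8\pi p_\perp=\frac{Z}{\Sigma^2}+\frac{X''}{2\Sigma},\qquad Z=X-rX'-Y+yY' .
\end{equation}
The scalar curvature is $\mathcal R=-(X''+Y'')/\Sigma$. As in \cite{T1}, the dark energy is included in $\rho$ and $p_\perp$.

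\begin{defi}
A \emph{profile} is a function $F(s)=(s+a^2)\Psi(s)$, where $\Psi$ is smooth on a neighbourhood of $[-a^2,\infty)$ and positive on $[-a^2,0]$. Its \emph{matched metric} $g_F$ is (\ref{BL}) with
\begin{equation}\label{matched}
\Delta_r=F(r^2),\qquad \Delta_\theta=\Psi(-a^2\cos^2\theta),\qquad \Xi=\Psi(-a^2).
\end{equation}
\end{defi}

Throughout we write
\[
u=r^2\geq0,\qquad v=-y^2\in[-a^2,0],
\]
so that a matched metric has $X=F(u)$, $Y=F(v)$ and $\Sigma=u-v$. If $F$ is a quadratic polynomial, the metric has constant curvature, with cosmological constant $-\frac32F''$ \cite{HHOY}. For example, $\Psi=1-\Lambda s/3$ gives de Sitter space. One can thus view (\ref{matched}) as de Sitter space with a running $\Lambda$, evaluated at the radius $r$ in the radial function and at the imaginary radius $ia\cos\theta$ in the angular one.

We denote divided differences by $h[u,v]=(h(u)-h(v))/(u-v)$, $h[u,u,v]=\partial_uh[u,v]$, and so on. They are symmetric in their arguments, and $h[s_0,\dots,s_n]$ equals $h^{(n)}/n!$ at some intermediate point.

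\section{Avoiding curvature singularities at every order}\label{reg}

A metric will be called \emph{$N$-regular} if every scalar polynomial in the tensors $\nabla^j\Riem$, $0\leq j\leq2N$, is bounded near the ring. The scalar regularity studied in \cite{T1} is the case $N=0$. A stationary axisymmetric metric that is smooth across the ring is $N$-regular for all $N$.

Both theorems of this section rest on one comparison lemma. Let $\zeta=r+iy$ and $\sigma=|\zeta|$.

\begin{lemma}\label{comp}
Let $g$ and $\bar g$ have the form (\ref{frame}), with coefficients that are smooth positive functions of $(r,y)$ on a half-disc $\{r\geq0,\ \sigma<\sigma_0\}$. Suppose that $\bar X$ and $\bar Y$ equal $\alpha^2+O(\sigma^2)$, that $\bar\Xi$ is constant, and that for an integer $n\geq1$ and constants $\mu,\beta$,
\[
X=\bar X+\mu r^n+O(\sigma^{n+1}),\quad Y=\bar Y+O(\sigma^{n+1}),\quad
\Xi=\bar\Xi\Big(1-\frac{\beta r^n}{\alpha^2}\Big)+O(\sigma^{n+1}).
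\]
\begin{enumerate}
\item[(i)] The frame components of $\nabla^j\Riem$ for the two metrics differ by $O(\sigma^{n-4-2j})$.
\item[(ii)] If $(\mu,\beta)\neq(0,0)$ and both metrics are $N$-regular, then $n\geq4N+4$.
\end{enumerate}
\end{lemma}

\begin{pf}
The local map $(r,y,\tau,\psi)\mapsto(\epsilon r,\epsilon y,\epsilon^3\tau,\epsilon\psi)$ pulls $\epsilon^{-4}g$ back to a metric $g_\epsilon$ of the same form, with $X,Y,\Xi$ evaluated at $(\epsilon r,\epsilon y)$. Near the half-circle $\sigma=1$, both $g_\epsilon$ and $\bar g_\epsilon$ depend smoothly on $\epsilon\geq0$. At $\epsilon=0$ both reduce to
\begin{equation}\label{g0}
g_0=|dw|^2+\frac{\alpha^2}{\bar\Xi^2}\big(2\alpha\,\mathrm{Re}\,w\;d\psi^2-2\,d\tau\,d\psi\big),\qquad w=\frac{\zeta^2}{2\alpha}.
\end{equation}
This is a pp-wave with a linear profile, so it is flat. Moreover $g_\epsilon-\bar g_\epsilon=\epsilon^n\delta g+O(\epsilon^{n+1})$ with all derivatives, where $\delta g$ is the variation of $g_0$ given by the terms in $\mu$ and $\beta$. Undoing the scaling we obtain, in frame components and uniformly on $|\zeta|=1$,
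\begin{equation}\label{scaling}
\big(\nabla^j\Riem-\bar\nabla^j\overline{\Riem}\big)(\epsilon\zeta)
=\epsilon^{n-4-2j}\big(\nabla_0^j\,\delta\Riem(\zeta)+O(\epsilon)\big).
\end{equation}
This proves (i).

For (ii), suppose that $n<4N+4$ and let $k=\lfloor n/4\rfloor\leq N$. For a symmetric tensor $S$ put
\[
S_{ww}=\frac{\bar\zeta}{4\zeta}\,(S_{11}-S_{22}-2iS_{12}),
\]
which for $g_0$ is $S(\partial_w,\partial_w)$. Take $S=\Box^k\mathrm{Ric}$. Since $(\tau,\psi)\mapsto(-\tau,-\psi)$ is an isometry, $S$ does not mix the indices $\{1,2\}$ with $\{0,3\}$. The eigenvalues of the symmetric matrix $(S_{ij})_{i,j=1,2}$ are therefore roots of the characteristic polynomial of $S^a{}_b$, whose coefficients are bounded invariants. Hence $S_{ww}$ is bounded for both metrics, and so is $\Box^k\mathcal R$.

We show in the Appendix that $\Box_0$ acts on these two quantities as $4\partial_w\partial_{\bar w}$, and that
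\begin{equation}\label{lin}
\begin{aligned}
\delta\mathcal R&=-(\mu+4\beta)\,n(n-1)\,\frac{r^{n-2}}{\zeta\bar\zeta},\\
\delta R_{ww}&=\frac{\mu(n-1)}{2}\Big(\frac{r^n}{\zeta^3\bar\zeta}-\frac{n\,r^{n-2}}{4\zeta^2}\Big)-\frac{2\beta}{\alpha^2}\,\partial_w^2r^n .
\end{aligned}
\end{equation}
As $n-4-4k<0$, equation (\ref{scaling}) with $j=2k$ forces $(\partial_w\partial_{\bar w})^k$ to annihilate both expressions. With $r=(\zeta+\bar\zeta)/2$ they are Laurent polynomials in $\zeta,\bar\zeta$, and
\[
\partial_w\partial_{\bar w}\,\zeta^p\bar\zeta^q=\alpha^2pq\,\zeta^{p-2}\bar\zeta^{q-2}.
\]
Different monomials therefore cannot cancel. The monomial $\zeta^{n-3}\bar\zeta^{-1}$ survives $k$ steps, because $n-3-2i\geq2k-1>0$ for $0\leq i<k$. Its coefficients in the two lines of (\ref{lin}) are
\[
-2^{2-n}n(n-1)(\mu+4\beta)\qquad\text{and}\qquad 2^{-n-1}(n-1)\mu .
\]
For $n\geq2$ we conclude that $\mu=\beta=0$, a contradiction.

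For $n=1$ we have $k=0$ and $\delta R_{ww}=\beta\zeta^{-3}$, so $\beta=0$. Then $\delta\Riem$ is the same as for a Kerr metric of mass $-\mu/2$ compared with flat space. The frame curvature of $\bar g$ is $O(\sigma^{-2})$, because $\bar g_\epsilon=g_0+O(\epsilon^2)$. So the Kretschmann scalar of $g$ is the Kerr one, $12\mu^2\,\mathrm{Re}\,\zeta^{-6}$, up to $O(\sigma^{-5})$. Its boundedness gives $\mu=0$, again a contradiction.
\end{pf}

\begin{theorem}\label{order}
Let $\mathcal M$ and $\Lambda$ be smooth up to $r=0$, with $\Lambda(0)>-3/a^2$. For each $N\geq0$, the metric (\ref{torres}) is $N$-regular if and only if
\[
\mathcal M(r)=O(r^{4N+3})\qquad\text{and}\qquad\Lambda(r)-\Lambda(0)=O(r^{4N+4}).
\]
\end{theorem}

\begin{pf}
Let $\bar g$ be the member with $\mathcal M=0$ and $\Lambda\equiv\Lambda(0)$. It has constant curvature, and $\alpha=a$. Let $n$ be the smaller of the vanishing orders of $r\mathcal M$ and $\Lambda-\Lambda(0)$. Then
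\[
X-\bar X=-2r\mathcal M+O(\sigma^{n+2}),\quad Y-\bar Y=O(\sigma^{n+2}),\quad \Xi-\bar\Xi=\tfrac13a^2\big(\Lambda-\Lambda(0)\big).
\]
If $n<4N+4$, Lemma \ref{comp}(ii) applies with $(\mu,\beta)\neq(0,0)$, and $g$ is not $N$-regular. Otherwise Lemma \ref{comp}(i), used with the exponent $4N+4$, bounds every frame component of $\nabla^j\Riem$ for $j\leq2N$.
\end{pf}

For $N=0$ this shows that the conditions of \cite{T1} suffice for all algebraic invariants. However, no model of minimal order is $1$-regular. If $\mathcal M$ and $\Lambda$ are analytic on $[0,\infty)$, regularity at every order leaves only the spaces of constant curvature. An analytic black hole must be sought outside (\ref{torres}).

To describe the core, we use the Cartesian coordinates
\[
x_1+ix_2=\sqrt{r^2+a^2}\,\sin\theta\,e^{i\varphi},\qquad x_3=r\cos\theta .
\]
They identify the two faces of the disk, so there is no region $r<0$. They satisfy
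\begin{equation}\label{sym}
u+v=|x|^2-a^2,\qquad uv=-a^2x_3^2,\qquad (u+a^2)(v+a^2)=a^2(x_1^2+x_2^2).
\end{equation}

\begin{theorem}\label{match}
Let $g$ be a Carter metric with $X$ smooth on $[0,\infty)$ and $X(0)>0$. Let $\Delta_\theta$ be a smooth, positive, even function of $y\in[-a,a]$, and let $\Xi=\Delta_\theta|_{y=a}$. Denote by $r_1\leq\infty$ the first zero of $X$. The following are equivalent.
\begin{enumerate}
\item[(a)] $g$ is $N$-regular for every $N$.
\item[(b)] $g=g_F$ for some profile $F$.
\item[(c)] In the coordinates $(t,x)$, $g$ is a smooth Lorentzian metric on the whole region $r<r_1$, including the axis, the disk and the ring.
\end{enumerate}
If $F$ is analytic, the metric in (c) is analytic.
\end{theorem}

\begin{pf}
(b)$\Rightarrow$(c). Let $p$ be a covector and $L=p_\varphi$. The inverse of (\ref{BL}) is given by $\Sigma\,g^{-1}(p,p)=\mathcal P+\Theta$, where
\begin{equation}\label{inverse}
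\mathcal P=\Delta_rp_r^2-\frac{\Xi^2\big((r^2+a^2)p_t+aL\big)^2}{\Delta_r},\qquad
\Theta=\Delta_\theta p_\theta^2+\frac{\Xi^2(L+a\sin^2\theta\,p_t)^2}{\Delta_\theta\sin^2\theta}.
\end{equation}
In Cartesian components $L=x_1p_2-x_2p_1$. Put $D=x_1p_1+x_2p_2$. By (\ref{sym}),
\[
2p_u=\frac{D}{u+a^2}+\frac{x_3p_3}{u},\qquad 2p_v=\frac{D}{v+a^2}+\frac{x_3p_3}{v}.
\]
Since $\Delta_rp_r^2=4uF(u)p_u^2$ and $\Delta_\theta p_\theta^2=-4vF(v)p_v^2$, we find $\mathcal P=h(u)$ and $\Theta=-h(v)$ for the single function
\[
h(s)=sF(s)\Big(\frac{D}{s+a^2}+\frac{x_3p_3}{s}\Big)^2-\frac{\Xi^2\big((s+a^2)p_t+aL\big)^2}{F(s)},
\]
in which $x$ and $p$ are parameters. Thus $g^{-1}(p,p)=h[u,v]$.

On $[-a^2,r_1^2)$ the function $h$ is singular only at $s=0$ and $s=-a^2$. Using $\Xi=\Psi(-a^2)$ and $D^2+L^2=(x_1^2+x_2^2)(p_1^2+p_2^2)$, we get
\[
h(s)=\frac{a^2\Psi(0)\,x_3^2p_3^2}{s}-\frac{a^2\Xi\,(x_1^2+x_2^2)(p_1^2+p_2^2)}{s+a^2}+h_0(s),
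\]
where $h_0$ is a polynomial in $x$ and $p$ with coefficients smooth in $s$. The divided difference of $1/s$ is $-1/(uv)$, and that of $1/(s+a^2)$ is $-1/((u+a^2)(v+a^2))$. By (\ref{sym}) these denominators cancel, leaving
\begin{equation}\label{cart}
g^{-1}(p,p)=\Xi\,(p_1^2+p_2^2)+\Psi(0)\,p_3^2+h_0[u,v].
\end{equation}

Let $c(s)$ be a coefficient of $h_0$, and put $b=(u+v)/2$, $d=(u-v)/2$. Then
\[
c[u,v]=\frac12\int_{-1}^1c'(b+\xi d)\,d\xi
\]
is smooth in $(b,d)$ and even in $d$. By Whitney's theorem on even functions \cite{Whitney}, it is a smooth function of $(b,d^2)$. If $c$ is analytic, the power series in $d$ shows that this function is analytic. Both $b$ and $d^2=b^2+a^2x_3^2$ are polynomials in $x$. Hence (\ref{cart}) is smooth, or analytic, throughout $r<r_1$.

Finally, (\ref{BL}) has volume density $\Xi^{-2}\Sigma\sin\theta$, while the Jacobian of $x$ is $\Sigma\sin\theta$. So $\det g^{-1}=-\Xi^4$ in the coordinates $(t,x)$, on a dense set and hence everywhere. The extension is therefore nondegenerate and Lorentzian.

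(c)$\Rightarrow$(a). The invariants are continuous and independent of $t$.

(a)$\Rightarrow$(b). The eigenvalues of the Einstein tensor are bounded, so (\ref{curv}) gives $X(0)=Y(0)$. By Whitney's theorem, $Y=F_-(-y^2)$ for some profile $F_-$. The metric $\bar g=g_{F_-}$ is $N$-regular for all $N$, by the implications already proved. Lemma \ref{comp}(ii), with $\beta=0$, then shows that $X(r)-F_-(r^2)$ vanishes to infinite order at $r=0$. Hence the function equal to $F_-(s)$ for $s\leq0$ and to $X(\sqrt s)$ for $s\geq0$ is smooth. It is the required profile.
\end{pf}

\begin{corollary}\label{core}
The Killing--Yano tensor of $g_F$ is smooth across the disk and the ring. At the ring, every algebraic invariant of the Riemann tensor takes its constant-curvature value for the cosmological constant
\[
\Lambda_c=-\tfrac32F''(0).
\]
\end{corollary}

\begin{pf}
In Cartesian coordinates (\ref{KY}) reads $\Xi\,\omega=dt\wedge\sum_ix_i\,dx_i+a\,dx_1\wedge dx_2$. For the second claim, compare $g_F$ near the ring with the metric defined by the quadratic Taylor polynomial of $F$. Their coefficients differ by $O(\sigma^6)$, so Lemma \ref{comp}(i) applies with $n=5$ and $\mu=\beta=0$.
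\end{pf}

\section{From regular static black holes to analytic rotating ones}\label{map}

Consider a static seed
\begin{equation}\label{seed}
ds^2=-f\,dt^2+f^{-1}dr^2+r^2(d\theta^2+\sin^2\theta\,d\varphi^2),\qquad f=f(s),\quad s=r^2,
\end{equation}
with $f$ analytic and $f(0)=1$. Seeds with odd powers of $r$, such as Hayward's, are left out, since they already have divergent derivative invariants at the centre \cite{GNM,AS}. Let $\eta(s)$ be $8\pi$ times the total energy density of the seed. Then
\begin{equation}\label{eta}
s\,\eta=1-f-2sf',\qquad f(s)=1-s\int_0^1\xi^2\,\eta(\xi^2s)\,d\xi .
\end{equation}
We call the seed \emph{monotone} if $\eta$ is analytic, non-negative and non-increasing on an interval $(-l^2,\infty)$, with $0<l\leq\infty$. For $0<a<l$ we define its \emph{rotating counterpart} as the matched metric with
\begin{equation}\label{rot}
F(s)=s\,f(s)+\alpha^2,\qquad \alpha^2=a^2f(-a^2).
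\end{equation}
The radial function $X=r^2f(r^2)+\alpha^2$ is the Newman--Janis one. The angular function is $Y=\alpha^2-y^2f(-y^2)$ in place of $\alpha^2-y^2$. Unlike (\ref{torres}), the result does not depend on how $f$ is split into a mass term and a cosmological term.

\begin{prop}\label{seedprop}
For a monotone seed, (\ref{rot}) is an analytic profile with $\Lambda_c=\eta(0)$, and $g_F$ tends to (\ref{seed}) as $a\to0$. Moreover,
\begin{align}
&|F(s)|\leq C(1+s^2)&&\text{for }s\geq0,\label{growth}\\
&\Psi(v)\geq\Psi(0)\geq\Psi(u)&&\text{for }-a^2\leq v\leq0\leq u.\label{mono}
\end{align}
\end{prop}

\begin{pf}
By (\ref{eta}), $f'\leq0$ for $s\leq0$ and $f\leq1$ for $s\geq0$. Thus $f(-a^2)\geq1$, and $f[s,-a^2]\leq0$ for all $s\geq-a^2$. Since
\[
\Psi(s)=f(-a^2)+s\,f[s,-a^2],
\]
we obtain (\ref{mono}), the positivity of $\Psi$ on $[-a^2,0]$, and the limits $\Delta_\theta,\Xi\to1$ as $a\to0$. The bound (\ref{growth}) follows from $0\leq\eta(s)\leq\eta(0)$ for $s\geq 0$. Finally, $F''(0)=2f'(0)=-\frac23\eta(0)$.
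\end{pf}

\noindent\textit{Remark.} Seeds with two metric functions were left open in \cite{T1}. For small $a$ they can be treated with a conformal factor, a device also used in \cite{AA}. Replace $g_{tt}$ in (\ref{seed}) by $-\nu^2f$, where $\nu>0$ is analytic in $r^2$ and $\nu(0)=1$. Let $\chi$ be the odd primitive of $-\nu/r^2$. Near the centre, $\bar r=1/\chi$ is odd and analytic in $r$, so $r^2=W(\bar r^2)$ with $W(s)=s+O(s^2)$ analytic. The seed is $r^2/\bar r^2$ times a metric (\ref{seed}) with radius $\bar r$ and function $\bar f=\nu^2f\bar r^2/r^2$.

Apply (\ref{rot}) to $\bar f$ and set $\tilde g=W[\bar r^2,v]\,g_F$. For small $a$, the proof of Theorem \ref{match} shows that $\tilde g$ is analytic across the disk and the ring. With $B=\nu^2f/r^2+\alpha^2\chi^4$, its inverse is
\[
\big(r^2-W(v)\big)\,\tilde g^{-1}(p,p)=\frac{r^4B}{\nu^2}\,p_r^2-\frac{\Xi^2\big((1+a^2\chi^2)p_t+a\chi^2L\big)^2}{B}+\Theta .
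\]
This expression defines $\tilde g$ for all $r>0$ with $B\neq0$. It is separable, and it reduces to the seed as $a\to0$.

\section{Killing horizons and geodesic completeness}\label{complete}

Assume that $\Delta_r=F(r^2)$ has finitely many positive zeros $r_1<r_2<\cdots$, all simple. We extend $g_F$ across them by the standard method \cite{Carter2,Walker}. Define
\[
\Omega(r)=\frac{a}{r^2+a^2},\qquad \Omega_i=\Omega(r_i),\qquad
\kappa_i=\frac{\Delta_r'(r_i)}{2\Xi(r_i^2+a^2)},\qquad
dr_*=\frac{\Xi(r^2+a^2)}{\Delta_r}\,dr,
\]
with the constants in $r_*$ chosen so that $2\kappa_ir_*-\ln|r-r_i|$ is smooth at each $r_i$. The Kruskal coordinates at $r_i$ are
\[
|U|=e^{\kappa_i(r_*-t)},\qquad |V|=e^{\kappa_i(r_*+t)},\qquad \varphi_i=\varphi-\Omega_it,
\]
where $UV$ has the sign of $r-r_i$. Then $UV$ is a smooth monotone function of $r$ with a simple zero at $r_i$.

Put $J=p_t+\Omega_iL=\kappa_i(Vp_V-Up_U)$. Equation (\ref{inverse}) becomes
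\begin{equation}\label{krus}
\begin{aligned}
\mathcal P&=\frac{\Xi^2(r^2+a^2)^2}{\Delta_r}\Big(4\kappa_i^2\,UV\,p_Up_V-2(\Omega-\Omega_i)JL-(\Omega-\Omega_i)^2L^2\Big)\\
&=A\,p_Up_V+B_1JL+B_2L^2,
\end{aligned}
\end{equation}
where $A,B_1,B_2$ are smooth functions of $UV$ and $A\neq0$. Since $\Delta_\theta=\Xi$ at the poles, $\Theta$ is smooth on $T^*S^2$, and its part quadratic in the angular momenta is positive definite. Also, $dt\wedge dr$ is a smooth nonvanishing multiple of $dU\wedge dV$. So the metric is smooth and nondegenerate at $UV=0$, and analytic if $F$ is. The surface $r=r_i$ is a bifurcate Killing horizon of $\partial_t+\Omega_i\partial_\varphi$, with surface gravity $|\kappa_i|$.

Each Kruskal chart contains four Boyer--Lindquist blocks. Starting from one block, we attach a new chart at every horizon radius of every block, making no further identifications. We complete the innermost blocks by Theorem \ref{match} and call the result $\mathcal V_F$. The $(U,V)$ domains are glued along a tree, so they form a simply connected surface $\mathcal Q$.

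\begin{theorem}\label{geo}
If $F$ satisfies (\ref{growth}) and has finitely many positive zeros, all simple, then every timelike, null and spacelike geodesic of $\mathcal V_F$ is complete.
\end{theorem}

\begin{pf}
Take a geodesic defined on a finite affine interval $[0,\lambda_*)$. It suffices to show that its momentum stays in a compact subset of $T^*\mathcal V_F$. The quantities $p_t$, $L$, $m_0=-g^{-1}(p,p)$ and Carter's constant
\[
K=\Theta+m_0y^2=-\mathcal P-m_0r^2
\]
are conserved. By Corollary \ref{core}, this remains true across the disk and the ring. For $r>0$,
\[
\Sigma^2\dot r^2=\Xi^2\big((r^2+a^2)p_t+aL\big)^2-\Delta_r\,(K+m_0r^2).
\]
By (\ref{growth}), $|\dot r|\leq C_\delta(1+r)$ whenever $r\geq\delta>0$. So $r$ is bounded, and it cannot cross an interval away from $0$ infinitely often. Therefore it has a limit $r_\infty$ as $\lambda\to\lambda_*$. If $r_\infty>0$, the boundedness of $\Theta$ eventually confines the angular variables to a compact subset of $T^*S^2$. There are three cases.

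If $r_\infty>0$ is not a horizon radius, the geodesic ends in one block. There $p_r$ and $\dot t$ are bounded, and hence so is $t$.

If $r_\infty=r_i$, the geodesic ends in one Kruskal chart. Since $\mathcal P$ is bounded and $A\neq0$, equation (\ref{krus}) bounds $p_Up_V$. The Hamiltonian is a smooth function of $UV$, $p_Up_V$, $J$ and the angular variables, all of which stay in a compact set. Hamilton's equations for $(U,V,p_U,p_V)$ are therefore linear with bounded coefficients. These four variables remain bounded on a finite interval.

If $r_\infty=0$, the point $x$ ends in a compact subset of $\{r<r_1\}$. At each point of this subset, some constant combination of $\partial_t$ and $\partial_\varphi$ is timelike. Indeed, their Gram determinant is $-\Delta_r\Delta_\theta\sin^2\theta/\Xi^4$, which is negative off the axis, ring included, and $\partial_t$ is timelike on the axis. A vector with fixed norm and fixed product with a timelike vector is bounded. By compactness, $p_t$, $L$ and $m_0$ bound the velocity uniformly, and then $t$ is bounded as well.
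\end{pf}

In particular, $\mathcal V_F$ has no proper smooth extension.

\section{Chronology}\label{chrono}

Stable causality of the separate blocks does not by itself exclude causal loops that cross horizons. We therefore construct a time function on all of $\mathcal V_F$. We use two standard results. Every simply connected Lorentzian surface is stably causal \cite{BEE}. Stable causality is equivalent to the existence of a continuous time function, and also to the existence of a smooth function with timelike gradient \cite{MS}.

\begin{theorem}\label{causal}
If $F$ satisfies (\ref{mono}) and has finitely many positive zeros, all simple, then $\mathcal V_F$ is stably causal.
\end{theorem}

\begin{pf}
Let $T(s)=(s+a^2)/\Psi(s)$. By (\ref{mono}), $T(v)\leq T(0)$. Moreover, $T[u,v]\geq1/\Psi(0)$ where $F(u)>0$, and $T[u,0]<0$ where $F(u)<0$. Define on $\mathcal Q$
\[
q^{-1}(p,p)=4F(u)\,p_u^2-\Xi^2\,T[u,0]\,p_t^2 .
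\]
This form is Lorentzian in each block, and it stays so when the innermost blocks are continued to slightly negative $u$. In a Kruskal chart, $u\,q^{-1}=A\,p_Up_V+\Xi^2T(0)J^2$, whose determinant on $UV=0$ is $-A^2/4$. The enlarged $\mathcal Q$ is thus a simply connected Lorentzian surface. It carries a smooth function $\mathcal T$ with timelike gradient.

Pull $\mathcal T$ back to $\mathcal V_F$. It is locally Lipschitz, because $u=b+\sqrt{b^2+a^2x_3^2}$ with $b=(|x|^2-a^2)/2$. For covectors with $L=p_\theta=0$, equation (\ref{inverse}) gives
\[
\Sigma\,g^{-1}(p,p)=u\,q^{-1}(p,p)-\Xi^2\big(T(0)-T(v)\big)p_t^2\leq u\,q^{-1}(p,p).
\]
So $d\mathcal T$ is timelike wherever $u>0$.

In an innermost block, including the disk and the ring, $g^{tt}=-\Xi^2T[u,v]<0$ and $\partial_t\mathcal T\neq0$. The form $(\partial_t\mathcal T)\,dt$ is therefore timelike there. For $u>0$ it lies in the same cone as $d\mathcal T$, since their product is $g^{tt}(\partial_t\mathcal T)^2<0$. These forms define a time orientation.

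Along a future-directed causal curve, $\dot{\mathcal T}>0$ where $u>0$. At almost every parameter value with $u=0$ we have $\dot u=0$, because $u$ is at its minimum. There $\dot{\mathcal T}=(\partial_t\mathcal T)\,\dot t>0$. Hence $\mathcal T$ increases strictly along the curve, and it is a time function.
\end{pf}

\section{Rotation and the weak and dominant energy conditions}\label{energy}

Let $G(s)=F(s)-2sF'(s)$. For a matched metric, $Z=G(u)-G(v)$, $X''=-2G'(u)$ and $Y''=2G'(v)$. Equation (\ref{curv}) then takes the form
\begin{equation}\label{dd}
8\pi\rho=G[u,v,v],\qquad 8\pi p_\perp=-G[u,u,v],
\end{equation}
and consequently
\begin{equation}\label{dd2}
8\pi(\rho+p_\perp)=-\Sigma\,G[u,u,v,v],\qquad 8\pi(\rho-p_\perp)=G'[u,v].
\end{equation}
The radial pressure is $-\rho$. So the null energy condition reads $\rho+p_\perp\geq0$. The WEC adds $\rho\geq0$, and the dominant energy condition (DEC) further adds $\rho-p_\perp\geq0$. All three pass by continuity to the horizons, the axis and the ring, where the frame degenerates.

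\begin{theorem}\label{wec}
Suppose that a monotone seed also satisfies $\eta''\geq0$ and $\eta'''\leq0$ on $(-l^2,\infty)$. Then, for every $0<a<l$, its rotating counterpart satisfies the WEC everywhere. It satisfies the DEC everywhere if and only if the seed does.
\end{theorem}

\begin{pf}
By (\ref{eta}) and (\ref{rot}), $G=\alpha^2-s+s^2\eta$. The Leibniz rule for divided differences gives
\begin{align*}
G[u,v,v]&=\eta(u)+2v\,\eta[u,v]+v^2\eta[u,v,v],\\
G[u,u,v,v]&=\eta'(u)+2v\,\eta[u,u,v]+v^2\eta[u,u,v,v].
\end{align*}
Since $v\leq0$, every term in the first line is non-negative, and every term in the second is non-positive. This is the WEC.

On the equatorial plane $v=0$, equation (\ref{dd}) gives $8\pi\rho=\eta$ and $8\pi p_\perp=-\eta-u\eta'$. These are the values for the seed, so the DEC of the seed is necessary. Conversely, the DEC of the seed gives $2\eta+u\eta'\geq0$, that is, $G'(u)\geq-1$. On the other hand,
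\[
G'(v)=-1+2v\eta(v)+v^2\eta'(v)\leq-1 .
\]
Hence $G'[u,v]\geq0$.
\end{pf}

The violation of the WEC found in \cite{T1,BM,TF,NS} is therefore a property of the ansatz used there. It is not forced by rotation, even when the Killing--Yano tensor is kept.

\section{Explicit models}\label{models}

Adding a cosmological constant $\Lambda_0>0$ to the models of Bardeen \cite{Bardeen} and Dymnikova \cite{Dym}, of mass $m>0$, gives
\begin{equation}\label{ex}
\eta_{\rm B}(s)=\Lambda_0+\frac{6ml^2}{(s+l^2)^{5/2}},\qquad
\eta_{\rm D}(s)=\Lambda_0+\frac{8ml}{\pi(s+l^2)^2}.
\end{equation}
Both have derivatives of alternating sign on $(-l^2,\infty)$, as does the Gaussian density of \cite{NSS}. In addition, $s^2\eta_{\rm D}$ increases for $s\geq0$, so that seed obeys the DEC. For the Bardeen seed the rotating counterpart is
\[
X=\alpha^2+r^2-\frac{\Lambda_0r^4}{3}-\frac{2mr^4}{(l^2+r^2)^{3/2}},\qquad
Y=\alpha^2-y^2-\frac{\Lambda_0y^4}{3}-\frac{2my^4}{(l^2-y^2)^{3/2}}.
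\]

In both models $\alpha$ increases from $0$ to $\infty$ as $a$ goes from $0$ to $l$. The horizons solve $r^2f(r^2)=-\alpha^2$. For small $l/m$ and small $\Lambda_0$, the seed has three simple horizons: inner, event and cosmological. As $\alpha$ grows, no root can enter from $r=0$ or $r=\infty$. The three horizons therefore persist up to the first value $\alpha_{\rm ext}>0$ at which a multiple root appears. Proposition \ref{seedprop} and Theorems \ref{match}--\ref{wec} now give the following.

\begin{corollary}\label{main}
For $0<\alpha<\alpha_{\rm ext}$, the rotating counterparts of (\ref{ex}) are real-analytic, geodesically complete, stably causal black-hole spacetimes with a Killing--Yano tensor. Both satisfy the WEC everywhere, and the second satisfies the DEC everywhere.
\end{corollary}

\subsection{Comparison with Kerr--de Sitter}

Analytic matched metrics also come arbitrarily close to the classical solution, at any subextremal spin and with any prescribed curvature at the ring.

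\begin{prop}\label{dense}
Fix a Kerr--de Sitter metric with $m,a,\Lambda_0>0$ and three simple horizons. Fix $0<\delta<r_1$ and a real number $\Lambda_c$. There is a sequence of analytic profiles with $-\frac32F''(0)=\Lambda_c$ that satisfy the hypotheses of Theorems \ref{geo} and \ref{causal}, and such that:
\begin{enumerate}
\item[(i)] $\Xi$, the horizon radii and the surface gravities are exactly those of Kerr--de Sitter;
\item[(ii)] $\Delta_\theta$ and $\Delta_r$ converge to the Kerr--de Sitter functions in $C^3$, the latter on compact subsets of $r\geq\delta$.
\end{enumerate}
\end{prop}

\begin{pf}
Write $\Psi=1-s\Lambda_e(s)/3$. Then $-\frac32F''(0)=\Lambda_e(0)+a^2\Lambda_e'(0)$, and (\ref{growth}) and (\ref{mono}) hold whenever $\Lambda_e$ is bounded and positive. Start with the smooth function
\[
\Lambda_e(s)=\Lambda_0+\frac{6m\,c_1(s)}{\sqrt s\,(s+a^2)}+\frac{\Lambda_c-\Lambda_0}{a^2}\,s\,c_2(s/\epsilon^2).
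\]
Here $0\leq c_1\leq1$ vanishes for $s\leq\delta^2/2$ and equals $1$ for $s\geq\delta^2$, while $c_2$ has compact support and equals $1$ near $0$.

Without the last term, the metric is Kerr--de Sitter for $r\geq\delta$, and $\Delta_r>0$ for $r\leq\delta$. The last term sets the value $\Lambda_c$ and is uniformly $O(\epsilon^2)$. For small $\epsilon$ it keeps $\Lambda_e$ positive and creates no horizon. It changes $\Delta_\theta$ by a multiple of $y^4c_2(-y^2/\epsilon^2)$, which is $O(\epsilon)$ in $C^3$.

Now $\Lambda_e$ is a smooth function of $\xi=(s+2a^2)^{-1/2}$ on the compact interval $[0,1/a]$. Approximate it in $C^3$ by polynomials in $\xi$. By Hermite interpolation we can keep its values and first $\xi$-derivatives at $s=-a^2$, $0$, $r_i^2$ and $\infty$. For close approximations $\Lambda_e$ stays positive, and
\[
\xi^2\Psi=\xi^2-\tfrac13(1-2a^2\xi^2)\Lambda_e
\]
has the same three simple zeros and no others. Let $\epsilon$ and the approximation error tend to zero.
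\end{pf}

The approximation cannot be made exact, because the angular function carries information from the ring out to infinity.

\begin{prop}\label{tail}
Let $F$ be a profile with $G(s)=\Lambda_0s^2+cs+o(s)$ as $s\to\infty$. Then the limit
\[
E(v)=\lim_{r\to\infty}r^2\,(8\pi\rho-\Lambda_0)
\]
exists, and $E'(0)=-2(\Lambda_c-\Lambda_0)$. If $F$ is analytic and $E$ is constant, then $g_F$ has constant curvature. If the null energy condition holds, the mean of $E$ over $[-a^2,0]$ is at least $a^2(\Lambda_c-\Lambda_0)$.
\end{prop}

\begin{pf}
Put $\tilde G=G-\Lambda_0s^2$. By (\ref{dd}), $8\pi\rho-\Lambda_0=\tilde G[u,v,v]$, so $E(v)=c-\tilde G'(v)$. Also $\tilde G''(0)=2(\Lambda_c-\Lambda_0)$.

If $E$ is constant and $F$ is analytic, then $G$ is quadratic. The Taylor coefficients obey $G_k=(1-2k)F_k$, so $F$ is quadratic too.

Under the null energy condition, (\ref{dd2}) shows that $\tilde G[u,0,0]$ is non-increasing in $u$. It tends to zero, so $E(0)\geq0$. Likewise, $\tilde G[0,0,v]$ is non-increasing in $v$. Therefore
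\[
\int_{-a^2}^0\big(E(v)-E(0)\big)\,dv=a^4\,\tilde G[0,0,-a^2]\geq a^4(\Lambda_c-\Lambda_0),
\]
which gives the last claim.
\end{pf}

\section{Conclusions}\label{concl}

We have given a necessary and sufficient condition for the boundedness of the curvature invariants of Torres's metrics, at every even derivative order. It shows that analytic profiles $\mathcal M(r)$ and $\Lambda(r)$ always leave a singular ring, unless the curvature is constant.

Among equatorially symmetric Carter metrics, the ring is smooth precisely when the radial and angular functions come from one profile. This yields explicit real-analytic rotating black holes with a Carter constant. Their maximal extensions are geodesically complete and stably causal, and standard seeds retain the weak or the dominant energy condition when set in rotation.

These black holes do not have the Kerr--de Sitter fall-off. Their density approaches the dark-energy value with an angle-dependent $r^{-2}$ correction. By Proposition \ref{tail}, the null energy condition makes this correction at least of order $a^2(\Lambda_c-\Lambda_0)/r^2$. Thus the models of Corollary \ref{main} are close to Kerr--de Sitter only when $a$ is small compared with the curvature radius of the core. We make no claim about energy conditions for the rapidly rotating models of Proposition \ref{dense}.

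We have not treated degenerate horizons, the stability of the inner horizon, or the derivation of the source from an action. Since the geodesic equations separate, photon orbits and shadows can be found by quadratures. They offer a natural way to constrain the angular function, and through it the core.

\appendix
\section*{Appendix}

We prove the two statements about the flat metric (\ref{g0}) used in Lemma \ref{comp}. Write $w=w_1+iw_2$.

\emph{The wave operator.} The vectors $\ell=\partial_\tau$ and $\ell'=\partial_\psi+\alpha w_1\partial_\tau$ are null and orthogonal to $\partial_{w_1},\partial_{w_2}$. The frame formed by these four vectors is parallel along $\partial_{w_1}$ and $\partial_{w_2}$. The field $\ell$ is covariantly constant, so $\nabla_\ell$ annihilates every tensor independent of $\tau$. Since covariant derivatives commute, the terms of $\Box_0$ involving $\ell$ and $\ell'$ vanish on such tensors. Thus $\Box_0$ acts on each component in this frame as $\partial_{w_1}^2+\partial_{w_2}^2=4\partial_w\partial_{\bar w}$.

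\emph{The linearized curvature.} By linearity we may treat $\mu$ and $\beta$ separately. The terms in $\mu$ follow from (\ref{curv}) with $X=\alpha^2+\mu r^n$ and $Y=\alpha^2$, using $R_{12}=0$ and $R_{11}-R_{22}=-8\pi(\rho+p_\perp)$.

For the terms in $\beta$, consider a metric $|dw|^2+H_{AB}(w)\,dz^Adz^B$, with $z^A=(\tau,\psi)$ and $\mathcal W=\sqrt{-\det H}$. The standard reduction on two commuting Killing fields gives
\[
R_{ij}=-\partial_i\partial_j\ln\mathcal W-\tfrac14\,\mathrm{tr}\big(H^{-1}\partial_iH\,H^{-1}\partial_jH\big),\qquad
R^A{}_A=-\mathcal W^{-1}\,\partial_i\partial_i\mathcal W,
\]
where $\partial_i=\partial_{w_i}$. In our case $H=e^{2\phi}H_0$, where $H_0$ is the Killing block of $g_0$ and $\phi=\beta r^n/\alpha^2$ to first order. The determinant of $H_0$ is constant, and the matrices $H_0^{-1}\partial_iH_0$ are multiples of one nilpotent matrix. Hence
\[
\delta R_{ij}=-2\,\partial_i\partial_j\phi,\qquad \delta\mathcal R=-4\,\partial_i\partial_i\phi .
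\]
Since $\partial_i\partial_i=\alpha^2\Sigma^{-1}(\partial_r^2+\partial_y^2)$, these are the terms in $\beta$ of (\ref{lin}).

\begin{thebibliography}{99}
\bibitem{Bardeen} J. M. Bardeen, in \emph{Proceedings of GR5} (Tbilisi, 1968), p.~174.
\bibitem{Dym} I. Dymnikova, Class. Quantum Grav. \textbf{21} (2004) 4417.
\bibitem{NSS} P. Nicolini, A. Smailagic and E. Spallucci, Phys. Lett. B \textbf{632} (2006) 547.
\bibitem{Hayward} S. A. Hayward, Phys. Rev. Lett. \textbf{96} (2006) 031103.
\bibitem{T1} R. Torres, \emph{Nonsingular rotating black holes in the dark-energy dominated Universe}, arXiv:2601.17509.
\bibitem{T2} R. Torres, \emph{Observational features of nonsingular rotating black holes in the dark-energy dominated Universe}, arXiv:2609.24926.
\bibitem{BM} C. Bambi and L. Modesto, Phys. Lett. B \textbf{721} (2013) 329.
\bibitem{TF} R. Torres and F. Fayos, \emph{On regular rotating black holes}, arXiv:1611.03654.
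\bibitem{NS} J. C. S. Neves and A. Saa, \emph{Regular rotating black holes and the weak energy condition}, arXiv:1402.2694.
\bibitem{Maeda} H. Maeda, \emph{Quest for realistic non-singular black-hole geometries: regular-center type}, arXiv:2107.04791.
\bibitem{WB} Z.-L. Wang and E. Battista, \emph{Families of regular spacetimes and energy conditions}, arXiv:2605.03428.
\bibitem{ZM} T. Zhou and L. Modesto, \emph{On the analytic extension of regular rotating black holes}, arXiv:2303.11322.
\bibitem{GNM} B. L. Giacchini, T. de Paula Netto and L. Modesto, Phys. Rev. D \textbf{104} (2021) 084072.
\bibitem{AS} T. Antonelli and M. Sebastianutti, \emph{Singularity and differentiability at the origin of static and spherically symmetric black holes}, arXiv:2509.15477.
\bibitem{Ghosh} S. G. Ghosh, Eur. Phys. J. C \textbf{75} (2015) 532.
\bibitem{SR} F. Subandi and H. S. Ramadhan, \emph{Spherical orbits around a Newman-Janis-generated rotating Bronnikov black hole}, arXiv:2611.28074.
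\bibitem{BMR} C. Bambi, L. Modesto and L. Rachwa\l, JCAP \textbf{05} (2017) 003.
\bibitem{MFL} J. Mazza, E. Franzin and S. Liberati, JCAP \textbf{04} (2021) 082.
\bibitem{Kiyohara} K. Kiyohara, \emph{Compact Liouville surfaces}, J. Math. Soc. Japan \textbf{43} (1991) 555.
\bibitem{ACGT} V. Apostolov, D. M. J. Calderbank, P. Gauduchon and C. W. T\o nnesen-Friedman, J. Differential Geom. \textbf{68} (2004) 277.
\bibitem{Carter} B. Carter, Commun. Math. Phys. \textbf{10} (1968) 280.
\bibitem{HHOY} N. Hamamoto, T. Houri, T. Oota and Y. Yasui, \emph{Kerr-NUT-de Sitter curvature in all dimensions}, arXiv:hep-th/0611285. We use Eqs.~(2.8)--(2.10) and (2.21) with $n=2$, $x_1=ir$, $x_2=y$.
\bibitem{FKK} V. P. Frolov, P. Krtou\v s and D. Kubiz\v n\'ak, Living Rev. Relativ. \textbf{20} (2017) 6.
\bibitem{Whitney} H. Whitney, \emph{Differentiable even functions}, Duke Math. J. \textbf{10} (1943) 159.
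\bibitem{AA} M. Azreg-A\"\i nou, \emph{From static to rotating to conformal static solutions}, arXiv:1401.4292.
\bibitem{Carter2} B. Carter, Phys. Rev. \textbf{174} (1968) 1559.
\bibitem{Walker} M. Walker, J. Math. Phys. \textbf{11} (1970) 2280.
\bibitem{BEE} J. K. Beem, P. E. Ehrlich and K. L. Easley, \emph{Global Lorentzian Geometry}, 2nd ed. (Marcel Dekker, 1996), Ch.~3.
\bibitem{MS} E. Minguzzi and M. S\'anchez, \emph{The causal hierarchy of spacetimes}, arXiv:gr-qc/0609119.
\end{thebibliography}

\end{document}
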